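\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rk}{\mathsf{r}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
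\numberwithin{equation}{section}

\title{Modular Hamiltonians of free fields in thermal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the modular operator and the modular conjugation of a wedge for the free scalar field in a thermal state. The temperature, the mass, the dimension and the motion of the heat bath are arbitrary, subject only to the existence of the state. So far, this problem had been solved for conformal models in two dimensions. We write the relative entropy of coherent states as an average of quadratic forms for which localization is an orthogonal projection, and compute each of them by a scalar factorization. This yields a closed formula for the entropy and a complete set of modular eigenfunctions. The modular Hamiltonian is nonlocal. Its flow is asymptotic to boosts at the edge and to time translations at infinity, and it reflects a particle of velocity $v$ with probability $(1-v)/(1+v)$. We also treat wedges for the Dirac field, and double cones for the massless scalar field in four dimensions.
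\end{abstract}

\section{Introduction}

The modular operator of a local algebra controls its thermal and information-theoretic properties, but it can rarely be written down. In the vacuum, the basic results are that the modular group of a wedge consists of boosts \cite{BW75}, and that the group of a double cone is conformal for the massless free field \cite{HL82}. The massive field on an interval is the subject of very recent work \cite{AF26}.

Much less is known at positive temperature. Borchers and Yngvason \cite{BY99} studied the modular groups of wedges and light cones in thermal states. For wedges, they obtained the flow in two-dimensional models that factorize in light-cone coordinates. Later explicit results concern intervals in two-dimensional conformal theories \cite{WKPV13,CT16} and chiral fermions on a torus \cite{BP19,FR19}. See the surveys of known cases in \cite{Sor24,SS26}, and \cite{GPP26} for recent work on modular conjugations in thermal states. To our knowledge, the thermal wedge has remained unsolved for massive fields, and for all fields in more than two dimensions, even without interaction.

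Let us recall the solved case. For the massless field in two dimensions at inverse temperature $\beta$, the entropy of a coherent excitation $g$ relative to the thermal state, on the half-line $x>0$, is \cite[Sec.~5.3]{BCD22}
\begin{equation}\label{eq:chiral}
 S(g)=\int_0^\infty \beta\big(1-e^{-2\pi x/\beta}\big)\,T_{00}(x)\,dx ,
\end{equation}
where $T_{00}$ is the energy density of $g$. The weight is that of a boost near the edge and that of a time translation far from it. The derivation rests on a half-sided modular inclusion, which is available because each chiral component moves in one direction. With a mass or a transverse momentum, the components mix and the argument breaks down.

In this paper we solve the problem for the free scalar field with $m>0$ in any number $d$ of space dimensions, and with $m=0$ for $d\geq3$. Our results are as follows.
\begin{enumerate}[(i)]
\item The relative entropy of any coherent excitation on any wedge is given by a closed formula (Theorem~\ref{thm:entropy}).
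\item An explicit integral transform diagonalizes the modular operator and turns the modular conjugation into a reflection (Theorem~\ref{thm:main}). Its kernel is elementary up to one quadrature.
\item The two regimes seen in \eqref{eq:chiral} persist as the two channels of a complete scattering theory. The channels are coupled, with a reflection probability that does not depend on the temperature (Theorem~\ref{thm:scatt}).
\item No local formula of the type \eqref{eq:chiral} holds (Theorem~\ref{thm:nonlocal}).
\end{enumerate}

Our approach comes from Bostelmann, Cadamuro and Del Vecchio \cite{BCD22}, who built on \cite{CLR20}. They purify a quasifree state and express the relative entropy of its coherent excitations as a quadratic form on the single-particle space. They then use this form as a scalar product, and observe that in many examples the cut to a smaller region is an orthogonal projection, a property they call \emph{differential modular position}. By (iv), this property fails for thermal wedges. However, the entropy form is always an average of forms, labelled by $t\in(-1,1)$, for each of which the cut is orthogonal. For a wedge these orthogonal projections can be computed, and analytic continuation in $t$ gives the spectral resolution of the modular operator.

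Several ingredients are known. Resolvent representations of modular data go back to \cite{PW75} and are widely used for free fields \cite{CH09}. Our parametrization of the mass shell is that of null-plane quantization, cf.~\cite{MTW22}. It turns the modular operator into a function of a self-adjoint Toeplitz operator, which we diagonalize by the method of Rosenblum \cite{Ros65}. A general scattering theory for Toeplitz operators with jumps is developed in \cite{SY22}. Cauchy integrals similar to ours occur in finite-temperature form factors of twist fields \cite{Doy05}. We give direct proofs of the Toeplitz results that we use.

Sec.~\ref{sec:forms} resolves the entropy form in a general CCR algebra. Sec.~\ref{sec:wedge} computes the entropy and the modular data of thermal wedges, and Sec.~\ref{sec:flow} studies the flow. In Sec.~\ref{sec:examples} we apply the method to the Dirac field and to double cones. Sec.~\ref{sec:conclusion} concludes, and the appendix collects the facts on Hardy spaces that we need.

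\section{Entropy forms and resolvents}\label{sec:forms}

We first express the modular data of a subspace by a compressed operator (Sec.~\ref{sec:purif}), and then do the same for the entropy (Sec.~\ref{sec:resol}).

\subsection{Purification and modular data}\label{sec:purif}

Let $(\cK,\tau)$ be a separable real Hilbert space with an antisymmetric form $\sigma$ such that $\sigma(f,g)^2\le\tau(f,f)\tau(g,g)$. On the Weyl algebra with relations $W(f)W(g)=e^{-i\sigma(f,g)}W(f+g)$, consider the states
\[
 \omega(W(f))=e^{-\tau(f,f)/2},\qquad \omega_g=\omega(W(g)^*\,\cdot\,W(g)).
\]
For a closed subspace $\cL\subset\cK$, let $S_\cL(g)$ be Araki's relative entropy of $\omega_g$ with respect to $\omega$ on the algebra generated by $W(f)$, $f\in\cL$.

We extend $\tau$ and $\sigma$ to the complexification $\cK_\C$, antilinearly in the first argument. We use $\tau$ as the scalar product there, and write $C$ for the complex conjugation. The relation $\tau(f,ag)=i\sigma(f,g)$ defines a self-adjoint contraction $a$ with $CaC=-a$. We assume throughout that $\pm1$ are not eigenvalues of $a$.

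A \emph{purification} is a complex Hilbert space $\cH$ together with a linear map $\kappa:\cK_\C\to\cH$ of dense range such that $\kappa^*\kappa=1+a$. It is unique up to unitary equivalence, and the GNS representation of $\omega$ acts on the Fock space over $\cH$. If $\kappa\cL$ is a standard subspace of $\cH$, the modular objects of the von Neumann algebra of $\cL$ are the second quantizations of those of $\kappa\cL$ \cite{EO73}.

Let $P$ be the orthogonal projection onto $\cL_\C$, and set
\begin{equation}
 A:=Pa|_{\cL_\C},\qquad K:=2\artanh A .
\end{equation}
Then $CAC=-A$, and $\pm1$ are not eigenvalues of $A$. The polar decomposition of the restriction of $\kappa$ reads $\kappa|_{\cL_\C}=V(1+A)^{1/2}$, with an isometry $V$. The following is well known, see e.g.~\cite{Lon22}.

\begin{lemma}\label{lem:modular}
The subspace $\kappa\cL$ is standard in $\ran V$, with modular objects $\Delta=Ve^{-K}V^*$ and $J=VCV^*$.
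\end{lemma}
\begin{proof}
The map $\kappa$ is injective, bounded below on $\cL$, and $\kappa\cL_\C$ is dense in $\ran V$. The Tomita operator maps $V(1+A)^{1/2}\varphi$ to $V(1+A)^{1/2}C\varphi=VC(1-A)^{1/2}\varphi$. It therefore equals $VCe^{-K/2}V^*$.
\end{proof}

In this notation, the entropy formula on which we rely takes the following form.

\begin{theorem}[{\cite[Lemma~2.12, Theorem~2.13]{BCD22}}]\label{thm:bcd}
Let $c(\nu)^2=\nu/(1-e^{-\nu})$ with $c>0$. For $g\in\cK$,
\[
 S_\cL(g)=\tfrac12\big\|(1-C)\,c(K)\,V^*\kappa g\big\|^2
\]
if $V^*\kappa g\in\dom c(K)$, and $S_\cL(g)=\infty$ otherwise.
\end{theorem}

\subsection{Resolution of the entropy form}\label{sec:resol}

For $|t|<1$, the form $\tau_t:=\tau+it\sigma$ is a scalar product on $\cK_\C$ equivalent to $\tau$. For $g\in\cK_\C$ we define
\begin{equation}\label{eq:st}
 s_t(g):=\sup_{0\neq\varphi\in\cL_\C}\frac{|\sigma(\varphi,g)|^2}{\tau_t(\varphi,\varphi)}
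 =\tau\big(Pag,(1+tA)^{-1}Pag\big).
\end{equation}

\begin{proposition}\label{prop:average}
For all $g\in\cK$, we have $S_\cL(g)=\int_{-1}^1 s_t(g)\,dt$.
\end{proposition}
\begin{proof}
Let $\varrho(\lambda)=(\artanh(\lambda)/\lambda)^{1/2}$. This function is even, and
\[
 c(K)=\varrho(A)(1+A)^{1/2},\qquad \int_{-1}^1\frac{dt}{1+t\lambda}=2\varrho(\lambda)^2 .
\]
Put $\varphi:=(1+A)^{1/2}V^*\kappa g=P(1+a)g$. Since $g$ is real, $\varphi-C\varphi=2Pag$. If $\varphi\in\dom\varrho(A)$, Theorem~\ref{thm:bcd} gives $S_\cL(g)=2\|\varrho(A)Pag\|^2$, which is the claim.

It remains to show that $Pag\in\dom\varrho(A)$ implies $\varphi\in\dom\varrho(A)$, so that otherwise both sides are infinite. The negative spectral part of $\varphi$ always lies in $\dom\varrho(A)$, because $\varphi\in\ran(1+A)^{1/2}$. Hence so does the positive spectral part of $C\varphi$, and then that of $\varphi=2Pag+C\varphi$.
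\end{proof}

We use this formula to define $S_\cL$ on $\cK_\C$, and denote its polarization by $S_\cL(\cdot,\cdot)$.

\begin{remark}\label{rem:orth}
The number $s_t(g)$ is the squared $\tau_t$-norm of the $\tau_t$-orthogonal projection of $(1+ta)^{-1}ag$ onto $\cL_\C$. Neither this vector nor the scalar product depends on $\cL$. For fixed $t$, nested subspaces thus give nested orthogonal projections. This is the structure that \cite{BCD22} obtains for the entropy form itself under the assumption of differential modular position.
\end{remark}

\begin{lemma}\label{lem:bounds}
Let $\epsilon:=2\artanh a$ and $g\in\cL_\C\cap\dom\epsilon$. Then $g\in\dom K$, and
\[
 S_\cL(g)=\tau(g,AKg)\le\tau(g,a\epsilon g).
\]
\end{lemma}
\begin{proof}
Extending the supremum in \eqref{eq:st} to all of $\cK_\C$ gives
\[
 s_t(g)=\tau\big(g,A^2(1+tA)^{-1}g\big)\le\tau\big(g,a^2(1+ta)^{-1}g\big).
\]
Integration in $t$ yields the displayed claim. A comparison of power series shows that $\int_{-1}^1\lambda^2(1+t\lambda)^{-1}\,t\artanh t\,dt=\artanh^2\lambda$. Integrating the same inequality against $t\artanh t$ therefore gives $\|Kg\|\le\|\epsilon g\|$.
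\end{proof}

\section{Wedges in thermal states}\label{sec:wedge}

We identify the subspace of a wedge with a Hardy space (Sec.~\ref{sec:single}). We then compute the entropy (Sec.~\ref{sec:entropy}) and the modular objects (Sec.~\ref{sec:diag}).

\subsection{Single-particle structure}\label{sec:single}

Consider the Klein-Gordon field on $\R^{1+d}$, with $m>0$ and $d\ge1$, or with $m=0$ and $d\geq3$. Its thermal states are labelled by a future-directed timelike vector $\boldsymbol\beta$. By Poincar\'e covariance it suffices to treat the wedge $\cW=\{x^1>|x^0|\}$. After a boost that preserves $\cW$, we can assume $\boldsymbol\beta=(\beta,0,\beta_\perp)$ with $|\beta_\perp|<\beta$. The heat bath is at rest if $\beta_\perp=0$.

We parametrize both sheets of the mass shell by $z\in\R\setminus\{0\}$ and $q\in\R^{d-1}$:
\begin{equation}
 p^0=\frac\mu2\Big(\frac1z+z\Big),\qquad p^1=\frac\mu2\Big(\frac1z-z\Big),\qquad p_\perp=q,\qquad \mu=\sqrt{m^2+q^2}.
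\end{equation}
For $d=1$ the variable $q$ is absent, and for $m=0$ we discard $q=0$. The invariant measure is $d\mathbf p/|p^0|=dz\,dq/|z|$. We set
\begin{equation}
 \epsilon(z):=\boldsymbol\beta\cdot p=\frac b2\Big(z+\frac1z\Big)+\gamma,\qquad b=\beta\mu,\qquad \gamma=-\beta_\perp\cdot q,\qquad a(z):=\tanh\frac{\epsilon(z)}2 ,
\end{equation}
and usually suppress $q$. Since $|\gamma|<b$, the function $a$ has the sign of $z$, and $|a|$ is bounded below for fixed $q$.

To Cauchy data $f=(f_0,f_1)\in C_c^\infty(\R^d)^2$ at time zero we assign
\begin{equation}
 \tilde f(p):=\hat f_1(\mathbf p)-ip^0\hat f_0(\mathbf p),\qquad \psi_f(z,q):=\tfrac12(-iz)^{-1/2}\tilde f(p).
\end{equation}
Here the hat is the unitary Fourier transform with kernel $e^{-i\mathbf p\cdot\mathbf x}$, and the root is the principal one. The symplectic form $\sigma(f,g)=\frac12\int(\bar f_0g_1-\bar f_1g_0)$ and the covariance of the thermal state are
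\begin{equation}\label{eq:forms}
 i\sigma(f,g)=\int\sgn(z)\,\overline{\psi_f}\,\psi_g\,dz\,dq,\qquad
 \tau(f,g)=\int\coth\frac{|\epsilon|}2\;\overline{\psi_f}\,\psi_g\,dz\,dq .
\end{equation}
The completion $\cK_\C$ is thus $L^2(|a|^{-1}dz\,dq)$. The operators $a$ and $\epsilon$ of Sec.~\ref{sec:forms} multiply by the functions of the same name, and $(C\psi)(z,q)=\overline{\psi(-z,-q)}$. As a purification we take the Araki-Woods space \cite{AW63},
\begin{equation}
 \cH=L^2(dz\,dq),\qquad \kappa\psi=\sqrt2\,|1-e^{-\epsilon}|^{-1/2}\,\psi ,
\end{equation}
in which $z>0$ describes particles and $z<0$ holes.

Let $\cL$ be the closure of the real data supported in $x^1>0$, and write $S_\cW:=S_\cL$. We denote by $H^2$ the Hardy space of the upper half-plane $\C_+$.

\begin{lemma}\label{lem:hardy}
We have $\cL_\C=\{\psi\in\cK_\C:\psi(\cdot,q)\in H^2\text{ for almost all }q\}$. The subspace $\kappa\cL$ is standard in $\cH$, so $V$ is unitary.
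\end{lemma}
\begin{proof}
If $z\in\C_+$, then $\im p^1<0$. For data supported in $x^1>0$, the function $\tilde f$ is therefore analytic in $z\in\C_+$, and it decays rapidly as $z\to0$ and $z\to\infty$. Hence $\psi_f(\cdot,q)\in H^2$.

The projection $P$ commutes with transverse translations, so it decomposes over $q$. Using product functions, we see that for almost all $q$ its range contains the amplitudes of all data in $C_c^\infty(0,\infty)^2$ for the two-dimensional field of mass $\mu$. By closure, it contains those of all data in $H^1_0(0,\infty)^2$. For $n\ge0$ let $G(z)=z^3(z+i)^{-6-n}$, and put
\[
 \hat f_1=\frac{G(z)+G(-1/z)}2,\qquad \hat f_0=\frac{i\,(G(z)-G(-1/z))}{2p^0}.
\]
These rational functions are invariant under $z\mapsto-1/z$, so they are rational in $p^1$. Their only pole is at $p^1=i\mu$, and they are $O(|p^1|^{-3})$. Thus $f_0,f_1\in H_0^1(0,\infty)$ and $\tilde f=G$. The functions $(-iz)^{-1/2}G$ span a dense subspace of $H^2$ by Beurling's theorem. On each fibre, the norm of $\cK_\C$ is equivalent to the $L^2$ norm. This proves the first claim.

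If $\chi\in\cH$ is orthogonal to $\kappa\cL_\C$, then $|1-e^{-\epsilon}|^{-1/2}\bar\chi\in H^2$ for almost all $q$. The prefactor decays exponentially as $z\to-\infty$. The logarithmic integral of this function is therefore $-\infty$, which forces $\chi=0$.
\end{proof}

\subsection{Relative entropy}\label{sec:entropy}

We write $\Out[\rho]$ for the outer function on $\C_+$ whose boundary values have squared modulus $\rho$; see \eqref{eq:out}. For $|t|<1$ let
\begin{equation}
 F_t:=\Out\Big[\coth\frac{|\epsilon|}2+t\sgn z\Big]=\Out\Big[\frac{1+ta}{|a|}\Big].
\end{equation}
For fixed $q$, both $F_t$ and $1/F_t$ are bounded. Let $P_+$ be the orthogonal projection of $L^2(dz)$ onto $H^2$.

\begin{theorem}\label{thm:entropy}
For all $g\in\cK$,
\begin{equation}\label{eq:entropy}
 S_\cW(g)=\int_{-1}^1dt\int dq\;\Big\|P_+\Big(\frac{\sgn(z)\,\psi_g}{\overline{F_t}}\Big)\Big\|^2_{L^2(dz)} .
\end{equation}
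If $g$ has data in $C_c^\infty$, the entropy for the translated wedge $\cW+x$, with $x^\pm=x^0\pm x^1$, is
\begin{equation}\label{eq:flux}
 S_{\cW+x}(g)=\int_{x^+}^\infty dy\int_{-1}^1dt\int dq\;\frac{\mu}{4\pi}
 \bigg|\int dz\,e^{-\frac i2\mu(zy+x^-/z)}\,\frac{\sgn(z)\,\psi_g(z,q)}{\overline{F_t(z)}}\bigg|^2 .
\end{equation}
\end{theorem}
\begin{proof}
On each fibre, $\tau_t(\varphi,\varphi)=\|F_t\varphi\|^2_{L^2}$ and $F_tH^2=H^2$. Substituting $\varphi=\varphi'/F_t$ in \eqref{eq:st} shows that $s_t(g)$ is the $q$-integral in \eqref{eq:entropy}. Now apply Proposition~\ref{prop:average}.

Translating the wedge by $x$ amounts to multiplying $\psi_g$ by $e^{-ip\cdot x}$. Formula \eqref{eq:flux} then follows from $\|P_+\chi\|^2=\frac1{2\pi}\int_0^\infty|\int e^{-iuz}\chi(z)dz|^2du$.
\end{proof}

Thus the entropy is the integral of a positive density along the future horizon of the wedge. The projections of Remark~\ref{rem:orth} have become multiplication by the characteristic functions of half-lines in $y$.

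\subsection{Modular operator and modular conjugation}\label{sec:diag}

We now define the eigenfunctions, for a modular energy $\nu\in\R$. If $|\nu-\gamma|>b$, the equation $\epsilon(z)=\nu$ has two real roots, $w$ and $1/w$, where $w=w(\nu,q)$ and $|w|<1$. If $|\nu-\gamma|<b$, it has no real root. Set
\begin{equation}
 E_\nu:=\Out\bigg[\Big|\frac{1-e^{-\epsilon}}{1-e^{\nu-\epsilon}}\Big|\bigg],\qquad
 h_\nu(z):=\begin{cases} z, & |\nu-\gamma|<b,\\[2pt] z\,\dfrac{z-1/w}{z-w}, & |\nu-\gamma|>b.\end{cases}
\end{equation}
The function $h_\nu$ maps $\C_+$ into itself. For $z\in\C_+$ define
\begin{equation}\label{eq:ej}
 e_1(z,\nu):=\frac{E_\nu(z)}{2\pi\sqrt{1+e^{-\nu}}\,\sqrt{-ih_\nu(z)}},\qquad
 e_2(z,\nu):=\frac{i\sqrt{1-w^2}}{z-w}\,e_1(z,\nu),
\end{equation}
where $e_2$ is present only on $\Sigma:=\{(\nu,q):|\nu-\gamma|>b\}$. For real $z$ put
\begin{equation}\label{eq:uj}
 u_j(z,\nu):=\bigg|\frac{1+e^{-\nu}}{1-e^{-\epsilon(z)}}\bigg|^{1/2}e_j(z+i0,\nu).
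\end{equation}
These boundary values are analytic on $\R\setminus\{0\}$, apart from simple poles at $w$ and $1/w$ (see Lemma~\ref{lem:local}). Our main result is the following.

\begin{theorem}\label{thm:main}
The transform
\begin{equation}\label{eq:U}
 (\cU\chi)_j(\nu,q)=\int\overline{u_j(z,\nu,q)}\,\chi(z,q)\,dz,
\end{equation}
defined at first for $\chi$ that are smooth and compactly supported in $z\neq0$, extends to a unitary $\cU:\cH\to L^2(\R\times\R^{d-1})\oplus L^2(\Sigma)$. The single-particle modular objects of the wedge in the thermal state are given by
\begin{equation}
 (\cU\Delta\chi)_j(\nu,q)=e^{-\nu}(\cU\chi)_j(\nu,q),\qquad
 (\cU J\chi)_j(\nu,q)=\overline{(\cU\chi)_j(-\nu,-q)} .
\end{equation}
In particular, for fixed $q$ the spectrum of $-\log\Delta$ is purely absolutely continuous. It is simple for $|\nu-\gamma|<b$ and double for $|\nu-\gamma|>b$.
\end{theorem}

\begin{proof}
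By Lemma~\ref{lem:modular} we have to diagonalize $A$. We fix $q$, so that $A$ acts on $H^2$ with the scalar product $\tau$.

\emph{Step 1: The resolvent.}
The reproducing kernel of $H^2$ for the $L^2$ scalar product is $\rk^0_{z'}(z)=i/(2\pi(z-\bar z'))$. For the scalar product $\tau_t$ it is therefore $\rk_{z'}^0/(F_t\overline{F_t(z')})$. Let $\rk_{z'}$ be the kernel for $t=0$. Since $\tau_t=\tau((1+tA)\,\cdot,\cdot)$, the kernel for $\tau_t$ also equals $(1+tA)^{-1}\rk_{z'}$. Evaluation at $z$ gives
\[
 \tau\big(\rk_z,(1+tA)^{-1}\rk_{z'}\big)=\frac{\rk^0_{z'}(z)}{F_t(z)\overline{F_t(z')}} .
\]
Put $t=-1/\zeta$ with $\zeta<-1$. With the weight $p_{zz'}$ of \eqref{eq:pzz}, which has integral one, this becomes
\begin{equation}\label{eq:resolvent}
 \tau\big(\rk_z,(A-\zeta)^{-1}\rk_{z'}\big)=\rk^0_{z'}(z)\exp\Big(-\int p_{zz'}(x)\log\frac{a(x)-\zeta}{|a(x)|}\,dx\Big).
\end{equation}
By analytic continuation, \eqref{eq:resolvent} holds for all $\zeta\notin[-1,\infty)$, with the principal logarithm.

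\emph{Step 2: The spectral measure.}
The critical points $x=\pm1$ of $a$ are nondegenerate, and $|a(x)|\to1$ as $x\to0$ and $|x|\to\infty$. Hence $\int|\log|a-\lambda||\,(1+x^2)^{-1}dx$ is locally bounded for $\lambda\in(-1,1)$. So \eqref{eq:resolvent} stays bounded as $\zeta$ approaches a compact subset of $(-1,1)$. The $\rk_z$ span a dense subspace, and $\pm1$ are not eigenvalues. The spectrum of $A$ is therefore purely absolutely continuous.

Let $\lambda=\tanh(\nu/2)$ with $\nu\ne\gamma\pm b$, and let $\Gamma=\{x:\epsilon(x)<\nu\}$. As $\zeta\to\lambda\pm i0$, the function $\log(a-\zeta)$ tends to $\log|a-\lambda|\mp i\pi 1_\Gamma$, with dominated convergence in \eqref{eq:resolvent}. We have
\[
 \Gamma=\begin{cases}(-\infty,0), & |\nu-\gamma|<b,\\ (-\infty,0)\cup(w,1/w), & \nu-\gamma>b,\\ (-\infty,1/w)\cup(w,0), & \nu-\gamma<-b.\end{cases}
\]
In each case, integration gives $i\pi\int_\Gamma p_{zz'}=\frac12\big(\log h_\nu(z)-\overline{\log h_\nu(z')}\big)$. With $\xi:=\Out[\,|a|/|a-\lambda|\,]$, Stone's formula yields the spectral density
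\begin{equation}\label{eq:density}
 \frac1{4\pi^2}\,\frac{\xi(z)}{\sqrt{-ih_\nu(z)}}\;\overline{\bigg(\frac{\xi(z')}{\sqrt{-ih_\nu(z')}}\bigg)}\;
 \frac{h_\nu(z)-\overline{h_\nu(z')}}{z-\bar z'}\;d\lambda .
\end{equation}
The last quotient equals $1$ if $|\nu-\gamma|<b$. Otherwise $h_\nu(z)=z+w-1/w-(1-w^2)/(z-w)$, and the quotient equals
\[
 1+\frac{1-w^2}{(z-w)(\bar z'-w)} .
\]
Further,
\[
 \frac{|a|}{|a-\lambda|}=e^{\nu/2}\cosh\frac\nu2\;\Big|\frac{1-e^{-\epsilon}}{1-e^{\nu-\epsilon}}\Big|,\qquad d\lambda=\frac{d\nu}{2\cosh^2(\nu/2)} .
\]
So \eqref{eq:density} equals $\sum_je_j(z,\nu)\overline{e_j(z',\nu)}\,d\nu$.

\emph{Step 3: Completeness.}
By Step 2, the assignment $(\cF\rk_z)_j(\nu):=\overline{e_j(z,\nu)}$ extends to an isometry $\cF$ that turns bounded functions of $K$ into multiplication by the same functions of $\nu$. Its range is invariant under these multiplications. If $\eta$ is orthogonal to the range, it follows that $\sum_j\eta_j(\nu)e_j(z,\nu)=0$ for almost all $\nu$ and for all $z$ in a countable dense subset of $\C_+$. Since $e_1$ and $e_2$ are linearly independent functions of $z$, we get $\eta=0$. Thus $\cF$ is unitary.

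\emph{Step 4: The integral kernel.}
Let $G$ be the bounded invertible operator $P_+|a|^{-1}$ on $H^2$. Then $\rk_z=G^{-1}\rk_z^0$ and $P\psi=G^{-1}P_+(\psi/|a|)$. For $\psi\in L^1\cap L^2$, Cauchy's formula shows that $\int\rk_{x+i\delta}\,\psi(x)|a(x)|^{-1}dx\to P\psi$ as $\delta\searrow0$. Hence
\begin{equation}\label{eq:Fkernel}
 (\cF P\psi)_j(\nu)=\lim_{\delta\searrow0}\int\overline{e_j(x+i\delta,\nu)}\,\psi(x)\,\frac{dx}{|a(x)|}\qquad\text{in }L^2(d\nu).
\end{equation}
Define $\cU:=\cF V^*$, which is unitary by Lemma~\ref{lem:hardy}. We have $(1+A)^{1/2}V^*=P\kappa^*$ and $1+\lambda=2/(1+e^{-\nu})$. So \eqref{eq:Fkernel} gives \eqref{eq:U}, and Lemma~\ref{lem:modular} gives the formula for $\Delta$.

\emph{Step 5: The conjugation.}
Under $(z,\nu,q)\mapsto(-z,-\nu,-q)$, each of $\epsilon$, $w$ and $h_\nu$ changes sign. Also,
\[
 \frac{E_\nu}{\sqrt{1+e^{-\nu}}}=\Out\bigg[\frac{|\sinh(\epsilon/2)|}{2\cosh(\nu/2)\,|\sinh((\epsilon-\nu)/2)|}\bigg],
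\]
and the weight in brackets is invariant under this reflection. It follows that $\overline{e_j(-\bar z,-\nu,-q)}=e_j(z,\nu,q)$. The conjugation $C$ maps the kernel at $(z,q)$ to the kernel at $(-\bar z,-q)$. Therefore $\cF C\cF^*$ is complex conjugation combined with $(\nu,q)\mapsto(-\nu,-q)$, and $J=VCV^*$ has the stated form.
\end{proof}

As a formal check, replace $\epsilon$ by $\pm\infty$ for $\pm z>0$. Then $\Sigma$ is empty and $E_\nu=z^{i\nu/2\pi}$. The transform $\cU$ becomes the Mellin transform on $z>0$, which diagonalizes the boosts, as in the vacuum.

\section{Properties of the modular flow}\label{sec:flow}

We describe the flow at large modular times (Sec.~\ref{sec:asympt}), and show that its generator is nonlocal (Sec.~\ref{sec:nonlocal}).

\subsection{Asymptotics}\label{sec:asympt}

Write $\mathbf u=(u_1,u_2)$ on $\Sigma$, and $\mathbf u=u_1$ elsewhere.

\begin{lemma}\label{lem:local}
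Fix $q$ and $\nu\neq\gamma\pm b$. The function $\mathbf u$ is real-analytic on $\R\setminus\{0\}$ away from the roots of $\epsilon=\nu$. There are unit vectors $\mathbf n_{z_0}$ such that
\begin{align}
 \mathbf u(z)&=\frac{z^{-1/2+i\nu/2\pi}}{2\pi}\big(\mathbf n_{z_0}+o(1)\big) &&\text{as } 0<z\to z_0\in\{0,\infty\},\label{eq:ends}\\
 \mathbf u(z)&=\frac{\mathbf n_{z_0}}{2\pi|\epsilon'(z_0)|^{1/2}\,(z-z_0+i0)}+\text{analytic} &&\text{near } z_0\in\{w,1/w\}.\label{eq:poles}
\end{align}
On $\Sigma$, these vectors are, up to phases,
\begin{equation}\label{eq:vectors}
 \mathbf n_\infty=(1,0),\quad \mathbf n_w=(0,1),\quad \mathbf n_0=\big(w,-i\sqrt{1-w^2}\big),\quad \mathbf n_{1/w}=\big(\sqrt{1-w^2},iw\big).
\end{equation}
\end{lemma}
\begin{proof}
An outer function continues analytically, without zeros, across an interval on which its weight is positive and real-analytic. Near a root $z_0$, the function $E_\nu$ is therefore $(z-z_0)^{-1/2}$ times an analytic function without zeros. Taking the factor $h_\nu^{-1/2}$ into account, $u_1$ has a simple pole at $1/w$ and is regular at $w$. Its modulus is given by
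\[
 |u_1(z)|^2=\frac{1}{4\pi^2\,|h_\nu(z)|\,|1-e^{\nu-\epsilon(z)}|} .
\]
Here $h_\nu'(1/w)=(1-w^2)^{-1}$, and the residue of $h_\nu$ at $w$ is $w^2-1$. Together with \eqref{eq:ej}, this gives \eqref{eq:poles} and the vectors $\mathbf n_w$, $\mathbf n_{1/w}$.

Next, $E_\nu=z^{i\nu/2\pi}\Out[e^\ell]$ with $\ell:=\log|E_\nu|^2+\nu1_{z<0}$. The function $\ell$ vanishes rapidly, with its derivatives, at $0$ and at $\pm\infty$. So $\Out[e^\ell]$ has limits of modulus one at $0$ and $\infty$. On $\Sigma$ we have $h_\nu(z)\sim z$ at $\infty$ and $h_\nu(z)\sim z/w^2$ at $0$. This gives \eqref{eq:ends} and the remaining vectors.
\end{proof}

We compare $\Delta^{is}$ with two groups. The first is the group of boosts, $(\Lambda(s)\chi)(z)=e^{-\pi s}\chi(e^{-2\pi s}z)$, on the particle space $\cH_+=L^2(z>0)$. The second is the group of translations along $\boldsymbol\beta$, $T(s)=e^{-is\epsilon}$. The subspaces $\cH_{\rm in}=L^2(|z|>1)$ and $\cH_{\rm out}=L^2(|z|<1)$ consist of waves that move in the negative and positive $x^1$-direction, respectively, with speed $v=|p^1/p^0|$.

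\begin{theorem}\label{thm:scatt}
The strong limits
\begin{gather*}
 \Omega^{\rm edge}_\pm=\lim_{s\to\pm\infty}\Delta^{-is}\Lambda(s)\big|_{\cH_+},\\
 \Omega^{\infty}_-=\lim_{s\to-\infty}\Delta^{-is}T(s)\big|_{\cH_{\rm in}},\qquad
 \Omega^{\infty}_+=\lim_{s\to+\infty}\Delta^{-is}T(s)\big|_{\cH_{\rm out}}
\end{gather*}
exist, and $\cH=\ran\Omega_\pm^{\rm edge}\oplus\ran\Omega^\infty_\pm$ for either sign. For $\chi\in\cH_{\rm in}$,
\begin{equation}\label{eq:reflection}
 \big\|(\Omega^\infty_+)^*\,\Omega^\infty_-\chi\big\|^2=\int\frac{1-v}{1+v}\,|\chi|^2\,dz\,dq .
\end{equation}
\end{theorem}
\begin{proof}
By dominated convergence it suffices to work at fixed $q$. We use that a sequence in $L^2$ converges in norm if it converges almost everywhere to a function whose norm equals that of each term.

Let $\chi\in C_c^\infty(0,\infty)$. By \eqref{eq:ends}, for $\nu\ne\gamma\pm b$,
\[
 e^{is\nu}\,(\cU\Lambda(s)\chi)(\nu)\;\longrightarrow\;\overline{\mathbf n_{z_0}}\;\frac1{2\pi}\int_0^\infty z^{-1/2-i\nu/2\pi}\chi(z)\,dz ,
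\]
where $z_0=\infty$ for $s\to+\infty$ and $z_0=0$ for $s\to-\infty$. The Mellin transform on the right is unitary onto $L^2(d\nu)$. Hence $\Omega_\pm^{\rm edge}$ exists, and $\cU$ maps its range onto the functions pointwise proportional to $\overline{\mathbf n_{z_0}}$.

Now let $\chi$ be a test function supported in $|z|>1$ and let $s\to-\infty$, or let it be supported in $0<|z|<1$ and let $s\to+\infty$. In both cases $-s\epsilon'\to+\infty$ on the support. Recall that $e^{iNx}/(x-i0)\to2\pi i\,\delta(x)$ as $N\to+\infty$. Using $\epsilon$ as the integration variable, \eqref{eq:poles} and the Riemann-Lebesgue lemma give
\[
 e^{is\nu}\,(\cU T(s)\chi)(\nu)\;\longrightarrow\; i\,\overline{\mathbf n_{z_0}}\;|\epsilon'(z_0)|^{-1/2}\chi(z_0)
\]
on $\Sigma$, with $z_0=1/w$ in the first case and $z_0=w$ in the second. Outside $\Sigma$ the limit is zero. The limit function has norm $\|\chi\|$, by the substitution $\nu=\epsilon(z_0)$. Hence $\Omega^\infty_\mp$ exists, and $\cU$ maps its range onto the functions on $\Sigma$ pointwise proportional to $\overline{\mathbf n_{z_0}}$.

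By \eqref{eq:vectors}, both $\{\mathbf n_\infty,\mathbf n_w\}$ and $\{\mathbf n_0,\mathbf n_{1/w}\}$ are orthonormal bases of $\C^2$. This proves the decompositions of $\cH$. Finally, $|\langle\mathbf n_w,\mathbf n_{1/w}\rangle|^2=w^2$, and $w^2=(1-v)/(1+v)$ at $z=1/w$.
\end{proof}

Under the modular flow, a wave that arrives from infinity thus splits in two. One part returns to infinity. The other, of weight $2v/(1+v)$, approaches the edge along the orbits of the boosts. For $v\to1$ the reflection disappears, in agreement with the massless model behind \eqref{eq:chiral}.

\subsection{Nonlocality}\label{sec:nonlocal}

Let the heat bath be at rest. By Lemma~\ref{lem:bounds}, for test functions supported in $x^1>0$ we can write
\begin{equation}
 S_\cW\big((0,f_1),(0,g_1)\big)=\tfrac12\langle f_1,Mg_1\rangle_{L^2},\qquad 0\le M\le\beta .
\end{equation}
The analogous operator multiplies by $2\pi x^1$ in the vacuum \cite{CLR20}, and by the weight in \eqref{eq:chiral} for the massless field in two dimensions.

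\begin{theorem}\label{thm:nonlocal}
Let $\beta_\perp=0$. There exist $x_0>0$ and test functions $f_1$, $g_1$, supported in $0<x^1<x_0$ and in $x^1>x_0$ respectively, such that $\langle f_1,Mg_1\rangle\neq0$. In particular, $M$ is not a multiplication operator, and the translates of $\cW$ do not form a family of differential modular inclusions in the sense of \cite{BCD22}.
\end{theorem}
\begin{proof}
Suppose the contrary. Then $M$ commutes with the characteristic functions of all the half-spaces $x^1>x_0$. For almost every $q$, its fibre is therefore multiplication by a function $N$ of $x=x^1$, with $0\le N\le\beta$. Fix such a $q$.

Let $g=(0,g_1)$ with $g_1\in C_c^\infty(0,\infty)$. By Lemma~\ref{lem:bounds}, $g\in\dom K$ and $S_\cW(f,g)=i\sigma(f,Kg)$ for test data $f$ on $(0,\infty)$. The map $(f_0,f_1)\mapsto(-f_0,f_1)$ is $\tau$-unitary, preserves $\cL_\C$ and reverses $\sigma$. So it anticommutes with $K$, and the second component of $Kg$ vanishes. Hence
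\begin{equation}\label{eq:Kg}
 K(0,g_1)=(iNg_1,0).
\end{equation}

We next compute $\cF$ in position space, for $0<\nu<b$. Here $E_\nu$ and $1/E_\nu$ are bounded, and $E_\nu\overline{E_\nu}=(1-e^{-\epsilon})/(1-e^{\nu-\epsilon})$ on the real line. For test data $f$ on $(0,\infty)$, formula \eqref{eq:Fkernel} shows that $(\cF\psi_f)(\nu)$ is a nonzero multiple, depending only on $\nu$, of
\[
 \int\frac{1+e^{-\epsilon(z)}}{1-e^{\nu-\epsilon(z)}}\;\frac{\tilde f(z)}{E_\nu(z)}\;\frac{dz}z .
\]
The integrand has one pole $z_n\in\C_+$ for each $n\in\mathbb Z$. At this pole
\[
 p^0=\eta_n:=\frac{\nu+2\pi in}\beta,\qquad p^1=-ik_n,\qquad k_n:=\sqrt{\mu^2-\eta_n^2},\quad\re k_n>0 .
\]
Shift the contour to the preimage of the line $\im p^1=-(2j+1)\pi/\beta$. There $\im\epsilon=\pm(2j+1)\pi+o(1)$ as $j\to\infty$, so the first factor is uniformly bounded, while $\tilde f$ decays rapidly. The shifted integral tends to zero. Since $z\epsilon'(z)=-\beta p^1$, the residue theorem gives
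\begin{equation}\label{eq:position}
 (\cF\psi_f)(\nu)=\mathrm{const}(\nu)\sum_{n\in\mathbb Z}c_n\int_0^\infty e^{-k_nx}\big(f_1(x)-i\eta_nf_0(x)\big)\,dx,\qquad c_n=\frac1{k_nE_\nu(z_n)} .
\end{equation}
The $c_n$ are bounded and nonzero, and $\re k_n\ge2\pi|n|/\beta$. By mollification, \eqref{eq:position} also holds for the data $(iNg_1,0)\in\cL_\C$, for almost all $\nu$.

Apply $\cF$ to \eqref{eq:Kg}, and let $g_1$ run through a countable dense set. For almost all $\nu\in(0,b)$ we obtain $N\sum_nc_n\eta_ne^{-k_nx}=\nu\sum_nc_ne^{-k_nx}$ for almost all $x$, that is,
\begin{equation}\label{eq:Nidentity}
 \big(\beta-N(x)\big)\sum_nc_n\eta_ne^{-k_nx}=2\pi i\sum_nn\,c_ne^{-k_nx}.
\end{equation}
Fix one such $\nu$. We have $k_0>0$ and $k_{-n}=\overline{k_n}$, and $\alpha:=\im k_1\neq0$ because $k_1^2$ is not real. Moreover, $\re k_n$ increases strictly with $|n|$. Indeed, for $k(y)=(\mu^2-(\eta_0+iy)^2)^{1/2}$ and $y>0$, we find
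\[
 \re k'(y)=\frac{y}{|k|^2}\Big(\re k+\frac{\eta_0^2}{\re k}\Big)>0 .
\]
As $x\to\infty$, \eqref{eq:Nidentity} therefore implies
\[
 e^{(\re k_1-k_0)x}\big(\beta-N(x)\big)=\frac{2\pi i}{c_0\eta_0}\big(c_1e^{-i\alpha x}-c_{-1}e^{i\alpha x}\big)+o(1).
\]
The left-hand side is nonnegative. The leading term on the right is a nonzero periodic function of mean zero. This is a contradiction.

For the last assertion, note that $\cL$ is factorial because $\ker A=0$. The data $(0,g_1)$ lie in the subspace of the translated wedge, and $(0,f_1)$ in its symplectic complement. Differential modular position would require them to be $S_\cW$-orthogonal \cite[Definition~3.2]{BCD22}.
\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{Dirac field, wedges}

Consider the free Dirac field with $m>0$, or with $m=0$ and $d\geq2$. Its thermal state is quasifree, with covariance $(1+e^{-\boldsymbol\beta\cdot p})^{-1}$ on $L^2(\R^d;\C^n)$. Let $D$ be the compression of this operator to $x^1>0$. The modular group of the wedge consists of the Bogoliubov automorphisms generated by $K_{\rm Dirac}=\log(D/(1-D))$ \cite{Ara71}.

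\begin{proposition}
For fixed $q$, the operator $K_{\rm Dirac}$ is unitarily equivalent, by the explicit map \eqref{eq:dirac}, to $n/2$ copies of $F_0KF_0^{-1}$ on $H^2$. Hence it has the complete system of eigenfunctions $F_0e_j(\cdot,\nu)$.
\end{proposition}
\begin{proof}
The Dirac Hamiltonian is $\alpha^1p^1+\mu B$, where $\alpha^1$ and $B=B(q)$ are anticommuting self-adjoint involutions. In a suitable basis it consists of $n/2$ copies of $\sigma_3p^1+\mu\sigma_1$. This matrix has the eigenvector $(1,z)$ with eigenvalue $p^0$, and $|dp^1/dz|=\mu(1+z^2)/(2z^2)$. Therefore
\begin{equation}\label{eq:dirac}
 (\varphi_1,\varphi_2)\mapsto\sqrt{\mu/2}\,\big(z^{-1}\hat\varphi_1(p^1)+\hat\varphi_2(p^1)\big)
\end{equation}
is unitary from $L^2(\R;\C^2)$ onto $L^2(dz)$, and it turns the covariance into $(1+a)/2$. It maps test functions on $x^1>0$ into $H^2$, and those on $x^1<0$ into its orthogonal complement. So it maps $L^2(\R_+;\C^2)$ onto $H^2$, and $2D-1$ becomes $P_+a|_{H^2}$. Multiplication by $F_0$ is unitary from $(H^2,\tau)$ onto $H^2$ and carries $A$ into the same operator.
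\end{proof}

\subsection{Massless scalar field, double cones}

Proposition~\ref{prop:average} also gives a thermal counterpart of the Hislop-Longo theorem \cite{HL82}. Let $d=3$, $m=0$ and $\beta_\perp=0$, and let $\mathcal O$ be the double cone over the ball $|\mathbf x|<R$. As in the vacuum \cite{BDL07}, each angular momentum sector is a derivative of a chiral current.

Let $(\mathcal Rf_j)(r,\mathbf n)$ be the integral of $f_j$ over the plane $\mathbf x\cdot\mathbf n=r$. For data $g$, let $G_{\ell k}(r)$ be the coefficients of
\[
 G:=\frac1{2\pi}\big(\mathcal Rg_1-\partial_r\mathcal Rg_0\big)
\]
in a real orthonormal basis $Y_{\ell k}$ of spherical harmonics. For $|r|<R$ put
\begin{equation}
 y(r):=\frac1{2\pi}\log\frac{\sinh(\pi(R+r)/\beta)}{\sinh(\pi(R-r)/\beta)} .
\end{equation}

\begin{theorem}\label{thm:cone}
For all real $g\in C_c^\infty(\R^3)^2$,
\begin{equation}\label{eq:cone}
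 S_{\mathcal O}(g)=\frac1{8\pi}\sum_{\ell,k}\int_{-1}^1dt\;\min_{\deg Q<\ell}\;\int_\R\frac{d\nu}{\nu\,(\coth\frac\nu2+t)}\,
 \bigg|\int_{-R}^Re^{-i\nu y(r)}\big(G_{\ell k}'(r)-Q(r)\big)\,dr\bigg|^2 .
\end{equation}
The minimum is taken over complex polynomials $Q$, with $Q=0$ for $\ell=0$.
\end{theorem}
\begin{proof}
Write the mass shell as $p=\xi\,(1,\mathbf n)$ with $\xi\in\R$. Then $\tilde g$ is the Fourier transform of $G$ in $r$. If $f$ corresponds to $F$ in the same way, \eqref{eq:forms} becomes
\begin{equation}\label{eq:current}
 \tau_t(f,g)=\frac14\sum_{\ell,k}\int\xi\Big(\coth\frac{\beta\xi}2+t\Big)\overline{\hat F_{\ell k}}\,\hat G_{\ell k}\,d\xi,\qquad
 \sigma(f,g)=-\frac14\sum_{\ell,k}\int\overline{F_{\ell k}}\,G_{\ell k}'\,dr .
\end{equation}

We use the range and support theorems for the Radon transform \cite[Ch.~I, \S2]{Hel99}. They imply that $\Phi(r)Y_{\ell k}(\mathbf n)$ is the transform of a test function on the ball if and only if $\Phi\in C_c^\infty(-R,R)$ has parity $(-1)^\ell$ and $\int r^j\Phi\,dr=0$ for $0\le j<\ell$. Consequently, the functions $F_{\ell k}$ that arise from test data on the ball are exactly the $F\in C_c^\infty(-R,R)$ with
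\begin{equation}\label{eq:moments}
 \int r^jF(r)\,dr=0,\qquad 0\le j<\ell .
\end{equation}
Indeed, necessity is clear. Conversely, the part of such an $F$ with parity $(-1)^\ell$ comes from some $f_1$. The other part also has vanishing $\ell$-th moment, by parity, so its compactly supported primitive comes from some $f_0$.

For $t=\pm1$, each summand of $\tau_t$ in \eqref{eq:current} has the kernel
\[
 -\frac1{4\pi}\,\frac{(\pi/\beta)^2\,dr\,dr'}{\sinh^2(\pi(r-r'\pm i0)/\beta)} .
\]
Since $e^{2\pi y}$ is an increasing M\"obius function of $e^{2\pi r/\beta}$, the substitution $r\mapsto y$ turns this into the same kernel with $\beta=1$ on the whole line. This is the substitution used in \cite{WKPV13,CT16}. By linearity in $t$, we get $\tau_t(F,F)=\frac14\int\nu(\coth\frac\nu2+t)|\check F(\nu)|^2d\nu$, where $\check F$ is the Fourier transform in $y$.

Without the constraints \eqref{eq:moments}, the supremum \eqref{eq:st} in a single sector is therefore $1/(8\pi)$ times the $\nu$-integral in \eqref{eq:cone} with $Q=0$. The norm of a functional restricted to the common kernel of finitely many continuous functionals equals its distance from their span. Imposing \eqref{eq:moments} thus produces the minimum over $Q$. The sectors are $\tau_t$-orthogonal, and Proposition~\ref{prop:average} completes the proof.
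\end{proof}

Each minimum in \eqref{eq:cone} is a quotient of Gram determinants of sizes $\ell+1$ and $\ell$. For $\ell=0$ the $t$-integral can be carried out, and gives the local expression $\frac14\int_{-R}^RG_{00}'(r)^2\,dr/y'(r)$. By Lemma~\ref{lem:bounds}, polarization of \eqref{eq:cone} gives the matrix elements $i\sigma(f,Kg)$ of the modular Hamiltonian between test data on the ball.

\section{Conclusions}\label{sec:conclusion}

We have determined the modular operator, the modular conjugation and the relative entropy of coherent states for wedges in thermal states of the free scalar field, and the modular Hamiltonian for the Dirac field. The picture of Borchers and Yngvason, with boosts at the edge and time translations at infinity, holds as a statement about asymptotics in modular time. The flow between the two regimes is nonlocal and partly reflecting.

The main tool was the entropy form of \cite{BCD22}, resolved into forms for which localization is orthogonal. This resolution exists for every subspace. It becomes explicit whenever the corresponding prediction problem can be solved, as it can for a half-line and for subspaces of finite codimension in a known one.

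Some questions remain open. For double cones we have treated only the massless field in four dimensions, and we have obtained the modular Hamiltonian as a quadratic form, without diagonalizing it. We have not considered interacting fields. Since the reflection probability \eqref{eq:reflection} is purely kinematic, it would be of interest to know whether it has a counterpart in thermal states of integrable models.

\appendix

\section{Hardy spaces and outer functions}

We recall some standard facts; see \cite[Ch.~II]{Gar07}. Let $\rho\geq0$ satisfy $\int|\log\rho(x)|(1+x^2)^{-1}dx<\infty$. The outer function
\begin{equation}\label{eq:out}
 \Out[\rho](z):=\exp\bigg(\frac1{2\pi i}\int_\R\Big(\frac1{x-z}-\frac x{1+x^2}\Big)\log\rho(x)\,dx\bigg),\qquad z\in\C_+,
\end{equation}
has boundary values with $|\Out[\rho]|^2=\rho$ almost everywhere. It is multiplicative in $\rho$. If $\rho$ is bounded above and below, so is $|\Out[\rho]|$, and multiplication by $\Out[\rho]$ is invertible on $H^2$.

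Directly from \eqref{eq:out},
\begin{equation}\label{eq:pzz}
 \Out[\rho](z)\,\overline{\Out[\rho](z')}=\exp\int p_{zz'}\log\rho\,dx,\qquad
 p_{zz'}(x):=\frac1{2\pi i}\Big(\frac1{x-z}-\frac1{x-\bar z'}\Big),
\end{equation}
where $\int p_{zz'}\,dx=1$. Likewise, $\overline{\Out[\rho](-\bar z)}=\Out[\rho(-\,\cdot)](z)$. We use the examples $\Out[c]=\sqrt c$ for a constant $c>0$, and $\Out[\exp(-\nu1_{x<0})]=z^{i\nu/2\pi}$. For real $x_0$, the function $\Out[\,|x-x_0|\,]$ is a constant multiple of $(z-x_0)^{1/2}$.

If $\varphi\in H^2$ is outer, its products with the polynomials in $(z-i)/(z+i)$ are dense in $H^2$ (Beurling's theorem). Every nonzero $\varphi\in H^2$ satisfies $\int\log|\varphi(x)|\,(1+x^2)^{-1}dx>-\infty$.

\end{document}
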